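\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EM}{\mathcal{EM}}
\newcommand{\Mob}{\mathrm{M\ddot{o}b}(\mathbb{D})}

\title[Supporting M\"obius maps and earthquake measures]{Supporting M\"obius maps and the earthquake measure map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miyachi and \v{S}ari\'c that the earthquake measure map is a homeomorphism from the universal Teichm\"uller space onto the space of bounded measured laminations with the Fr\'echet topology. The isometries which make up an earthquake touch its boundary map from below, as tangent lines touch a convex function. This gives both the continuity of the earthquake measure and an explicit quasisymmetry bound, and the rest is compactness. The proof also shows that the map and its inverse are uniformly continuous on bounded sets.
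\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the disk model of the hyperbolic plane and $\Mob$ its group of orientation preserving isometries. A point of the \emph{universal Teichm\"uller space} $T(\D)$ is a quasisymmetric homeomorphism of $S^1=\partial\D$, taken up to post-composition by $\Mob$. The Teichm\"uller metric on this space is defined analytically, by the dilatations of quasiconformal extensions.

Earthquakes describe the same space geometrically. An earthquake cuts $\D$ along a geodesic lamination and slides the pieces to the left, by amounts recorded in a transverse measure. Thurston \cite{Th} proved that every orientation preserving homeomorphism $h$ of $S^1$ is the boundary map of an earthquake, whose measure $\lambda_h$ determines $h$ up to post-composition by $\Mob$. The quasisymmetric maps correspond to the space $ML_b(\D)$ of bounded measured laminations (see \cite{GHL}, \cite{Sa1}, \cite{Sa3}). This gives a bijection $\EM:[h]\mapsto\lambda_h$, the \emph{earthquake measure map}.

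The \emph{Fr\'echet topology} on $ML_b(\D)$ is defined by norms $\|\cdot\|_\nu$, $0<\nu\le1$, which test a measure against $\nu$-H\"older functions uniformly over all M\"obius changes of coordinates (cf. \S\ref{subsec:frechet}). Our purpose is to give a simple proof of the following result of Miyachi and \v{S}ari\'c \cite[Theorem 1]{MS}.

\begin{theorem}[Miyachi--\v{S}ari\'c]\label{thm:main}
Give $T(\D)$ the Teichm\"uller topology and $ML_b(\D)$ the Fr\'echet topology. Then $\EM:T(\D)\to ML_b(\D)$ is a homeomorphism.
\end{theorem}

Our argument yields it in a uniform form, for one norm at a time.

\begin{theorem}[Uniform continuity on bounded sets]\label{thm:uniform}
Fix $0<\nu\le1$. Give $T(\D)$ the Teichm\"uller metric and $ML_b(\D)$ the metric $\|\lambda-\lambda'\|_\nu$. Then $\EM$ and $\EM^{-1}$ take bounded sets to bounded sets, and are uniformly continuous on bounded sets.
\end{theorem}

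For closed surfaces the corresponding homeomorphism is due to Kerckhoff \cite{Ke}. The continuity of $\EM$ was proved by \v{S}ari\'c \cite[Proposition 3.2]{Sa2}.\footnote{The sequence proposed after that proposition as a counterexample to the converse does not converge in the Fr\'echet topology; see \cite[\S5]{MS}. We use the numbering of the arXiv versions of \cite{MS}, \cite{Sa2} and \cite{Sa3}.} The proof in \cite{MS} imports this result and two others. One is that weak* convergence of uniformly bounded measures forces convergence of the boundary maps \cite[Lemma 3.2]{Sa3}. It rests on the convergence theorem of Epstein and Marden for earthquake cocycles \cite{EM}, followed by a truncation argument near $S^1$. The other is a uniform quasisymmetry bound, derived there from the holomorphic motions of \cite{Sa1}, with \cite{GHL} and \cite{Hu} as alternatives.

We use none of these results. Instead of building the map from the measure, we read the measure off the map, and then nothing has to be approximated or truncated. The isometry $A_x$ by which the earthquake moves a point $x$ \emph{supports} $h$: we have $A_x\le h$ on the circle, with equality on a set whose convex hull contains $x$. This has two consequences.

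\begin{itemize}
\item[(1)] Support passes to uniform limits, and it determines $A_x$ for almost every $x$. Hence $A_x$, and with it $\lambda_h$, depends continuously on $h$ (Proposition \ref{prop:continuity}).
\item[(2)] Starting from a point of contact, $h$ advances at least as far as $A_x$ does. Hence a bounded earthquake cannot make an arc very short, and so it is quasisymmetric with an explicit constant (Proposition \ref{prop:bound}).
\end{itemize}
Thus $h\mapsto\lambda_h$ is a continuous equivariant injection on compact sets of normalized quasisymmetric maps. Both directions of Theorem \ref{thm:uniform} follow from this (\S\ref{sec:proof}). Besides standard measure theory, we quote only the existence and uniqueness of earthquakes (Theorem \ref{thm:thurston}) and two classical facts on quasiconformal maps (\S\ref{subsec:qs}).

Several ingredients have earlier sources. Supporting maps come from the extreme left homeomorphisms of Thurston \cite{Th}, and they are the support planes in the anti-de Sitter picture of Mess \cite{Me} (see \cite{DS}). Lemmas \ref{lem:support} and \ref{lem:unique} are versions of facts behind Thurston's uniqueness theorem, and the superadditivity in Lemma \ref{lem:length} is his as well. The model for (1) is the convergence of gradients of convex functions. The four-point identity in Lemma \ref{lem:crofton} is classical integral geometry (see \cite{Am}). Rescaling by M\"obius maps and appealing to compactness is the method of \cite{Sa2}, \cite{Sa3} and \cite{MS}. Proposition \ref{prop:continuity} is proved for uniformly bounded measures in \cite[Proposition 3.3]{Sa3}, and its general case is announced in the introduction of \cite{MS}. A sharper estimate than Proposition \ref{prop:bound} is in \cite{Hu}. Our contribution is the direct proofs of these two propositions and the resulting route to Theorem \ref{thm:main}. For sufficiently smooth $h$, McMullen \cite{Mc}, who also relates earthquakes to envelopes, has recently given explicit formulas for the earthquake and its measure.

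\section{Measured laminations and their H\"older norms}

\subsection{Measured laminations}
We write $d$ for the hyperbolic distance and $[x,y]$ for the closed geodesic segment between $x,y\in\D$. Let $\G$ be the space of unoriented geodesics, viewed as unordered pairs of distinct points of $S^1$, with the metric $d_\G$ induced by the angle metric on $S^1$. A \emph{box} $[a,b]\times[c,e]$ is the set of geodesics joining two disjoint closed arcs $[a,b]$ and $[c,e]$ of $S^1$.

For a Radon measure $\mu$ on $\G$, let $\mu(x,y)$ be the mass of the set of geodesics meeting $[x,y]$. For $\gamma\in\Mob$, put $\gamma^*\mu(B)=\mu(\gamma(B))$. \emph{Weak* convergence} means convergence of the integrals of all continuous functions with compact support.

A \emph{geodesic lamination} is a closed subset of $\G$ whose elements, the \emph{leaves}, are pairwise disjoint. Its \emph{strata} are the leaves and the components of the complement of their union. A \emph{measured lamination} is a Radon measure $\lambda$ on $\G$ supported on a geodesic lamination. It is \emph{bounded} if
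$$
\|\lambda\|_{Th}=\sup\{\lambda(x,y): d(x,y)=1\}<\infty .
$$
An \emph{atom} is a leaf of positive mass. There are at most countably many atoms. If $x$ lies on none of them, the geodesics through $x$ form a $\lambda$-null set.

\subsection{The Fr\'echet topology}\label{subsec:frechet}
Let $Q^*=[-i,1]\times[i,-1]$. For $0<\nu\le1$, let $\Phi_\nu$ be the set of functions $\varphi:\G\to\mathbb{R}$ with support in $Q^*$ such that $|\varphi|\le1$ and $|\varphi(\ell)-\varphi(\ell')|\le d_\G(\ell,\ell')^\nu$. For a difference $\mu$ of two Radon measures, put
$$
|\mu|_\nu=\sup_{\varphi\in\Phi_\nu}\Big|\int\varphi\,d\mu\Big|,
\qquad
\|\mu\|_\nu=\sup_{\gamma\in\Mob}|\gamma^*\mu|_\nu .
$$
The boxes of Liouville measure $\log2$ are exactly the boxes $\gamma(Q^*)$. So the functions $\varphi\circ\gamma^{-1}$ are the $\nu$-test functions of \cite[\S2.4]{MS}, and $\|\cdot\|_\nu$ is the norm defined there. These norms generate the \emph{Fr\'echet topology} on $ML_b(\D)$.

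By a partition of unity, every Lipschitz function with compact support is a linear combination of test functions. Hence $\|\mu\|_\nu=0$ only if $\mu=0$. The set $\Phi_\nu$ is compact in the uniform norm by the Arzel\`a--Ascoli theorem, and a weak* convergent sequence has bounded mass on $Q^*$. Hence
\begin{equation}\label{eq:ascoli}
\lambda_n\to\lambda\ \text{weak*}\quad\Longrightarrow\quad|\lambda_n-\lambda|_\nu\to0 .
\end{equation}

\begin{lemma}[Comparison of norms]\label{lem:norms}
For each $\nu$ there is $C>0$ such that $C^{-1}\|\lambda\|_{Th}\le\|\lambda\|_\nu\le C\|\lambda\|_{Th}$ for all measured laminations $\lambda$.
\end{lemma}

\begin{proof}
All geodesics of $Q^*$ meet one fixed segment, which gives the second inequality. For the first, fix a unit segment $[x,y]$ and a nonzero $\varphi\ge0$ in $\Phi_\nu$. The geodesics meeting $[x,y]$ form a compact set, so some finite sum of M\"obius translates of $\varphi$ is at least $1$ on it. Thus $\lambda(x,y)\le C\|\lambda\|_\nu$. Now apply this to every $\gamma^*\lambda$.
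\end{proof}

\subsection{A criterion for weak* convergence}

\begin{lemma}[Segments suffice]\label{lem:crofton}
Let $\lambda_n$ and $\lambda$ be Radon measures on $\G$, and let $\Omega\subset\D$ have a complement of area zero. If $\lambda_n(x,y)\to\lambda(x,y)$ for all $x,y\in\Omega$, then $\lambda_n\to\lambda$ weak*.
\end{lemma}

\begin{proof}
The geodesics in a compact subset of $\G$ all meet the boundary of one large polygon with vertices in $\Omega$. So the $\lambda_n$ are bounded on compact sets, and it suffices to show that every subsequential weak* limit $\mu$ equals $\lambda$.

By Fubini's theorem, the geodesics through $x$ form a $(\lambda+\mu)$-null set for almost every $x$. Remove the other points from $\Omega$. For $x,y\in\Omega$, the geodesics meeting $[x,y]$ form a compact set with $\mu$-null boundary. Therefore $\mu(x,y)=\lambda(x,y)$.

Let $x_1,\dots,x_4\in\Omega$ be the consecutive vertices of a convex quadrilateral, and let $W$ be the set of geodesics which meet both $[x_1,x_2]$ and $[x_3,x_4]$. Then
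$$
2\mu(W)=\mu(x_1,x_3)+\mu(x_2,x_4)-\mu(x_2,x_3)-\mu(x_4,x_1).
$$
Indeed, a geodesic which avoids the vertices contributes $2$ to the right side if it lies in $W$, and $0$ otherwise. The same identity holds for $\lambda$, so $\mu(W)=\lambda(W)$.

Now let the $x_j$ tend to the four corners of a box $Q$. The sets $W$ eventually stay in a slightly larger box, and their indicator functions tend to that of $Q$ at every geodesic not ending at a corner. Thus $\mu(Q)=\lambda(Q)$, provided the geodesics ending at the corners form a $(\lambda+\mu)$-null set. This excludes only countably many points of $S^1$ as corners, and the remaining boxes determine a Radon measure.
\end{proof}

\section{Earthquakes and supporting M\"obius maps}

\subsection{Earthquakes and their measures}
Given a geodesic lamination, let $S_x$ be the stratum containing $x\in\D$. An \emph{earthquake} along the lamination is a bijection $E$ of $\D$ which agrees on each $S_x$ with some $A_x\in\Mob$, subject to the following condition. Each \emph{comparison isometry} $A_x^{-1}A_y$ is either the identity or a hyperbolic translation. In the latter case its axis bounds two closed half-planes $H\supset S_x$ and $H'\supset S_y$, and it moves the interior points of the ideal boundary arc of $H'$ counterclockwise. In particular, the axis meets $[x,y]$.

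An earthquake extends continuously at the points of $S^1$ to an orientation preserving homeomorphism $h$, its \emph{boundary map} \cite{Th}. Thus $h=A_x$ on the ideal boundary of $S_x$.

Let $\tau(x,y)$ be the translation length of $A_x^{-1}A_y$. The \emph{earthquake measure} of $E$ is the measured lamination $\lambda$, carried by the given lamination, such that
\begin{equation}\label{eq:measure}
\lambda(x,y)=\lim\sum_{j=1}^N\tau(x_{j-1},x_j)
\end{equation}
whenever $x$ and $y$ lie on no atom. The limit is over partitions $x=x_0,\dots,x_N=y$ of $[x,y]$ with mesh tending to zero. We take the following from \cite{Th}; for (3) see also \cite{GHL} and \cite{Sa1}.

\begin{theorem}[Thurston]\label{thm:thurston}
\leavevmode
\begin{itemize}
\item[(1)] Every orientation preserving homeomorphism of $S^1$ is the boundary map of an earthquake.
\item[(2)] Two earthquakes have the same measure if and only if their boundary maps differ by post-composition with an element of $\Mob$.
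\item[(3)] Every bounded measured lamination is the measure of an earthquake.
\end{itemize}
\end{theorem}

So $\lambda_h$ is well defined, and $\lambda_{\beta\circ h\circ\gamma}=\gamma^*\lambda_h$ for $\beta,\gamma\in\Mob$. The next lemma says that a single term of \eqref{eq:measure} is already a good approximation.

\begin{lemma}[Measure and translation length]\label{lem:length}
If $x$ and $y$ lie on no atom, then
$$
\lambda(x,y)\le\tau(x,y)\le d(A_x(x),A_y(x))\le\lambda(x,y)\cosh d(x,y).
$$
\end{lemma}

\begin{proof}
For the first inequality it suffices, by \eqref{eq:measure}, to prove that $\tau(x,z)+\tau(z,y)\le\tau(x,y)$ for arbitrary $x,y$ and $z\in[x,y]$. We may assume that neither $A_x^{-1}A_z$ nor $A_z^{-1}A_y$ is the identity. Their axes do not cross, since $S_z$ lies weakly between them, and both maps translate from the right of $[x,y]$ to its left. So, in the upper half-plane, we may take the first to be $w\mapsto e^{2a}w$ with $a>0$, and the second to translate by $2b>0$ from $u$ towards $v$, where $0\le u<v\le\infty$. Half the trace of their product is
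$$
\cosh a\cosh b+\frac{v+u}{v-u}\sinh a\sinh b\ \ge\ \cosh(a+b),
$$
where the fraction is $1$ if $v=\infty$. Hence $\tau(x,y)\ge2a+2b$.

The second inequality holds because an isometry moves each point by at least its translation length.

For the third, take a partition of $[x,y]$ and put $k_j=A_{x_{j-1}}^{-1}A_{x_j}$. A translation of length $t$ moves a point at distance $R$ from its axis along a curve of length $t\cosh R$. Since the axis of $k_j$ meets $[x,y]$,
$$
d(x,k_1\cdots k_N(x))\le\sum_j d(x,k_j(x))\le\cosh d(x,y)\sum_j\tau(x_{j-1},x_j).
$$
The left side equals $d(A_x(x),A_y(x))$. Now let the mesh tend to zero.
\end{proof}

\subsection{Supporting maps}
We identify $S^1$ with $\mathbb{R}/2\pi\mathbb{Z}$, and use the same letter for an orientation preserving homeomorphism of $S^1$ and for a lift of it to $\mathbb{R}$. Fix a lift of $h$. We say that $g\in\Mob$ \emph{supports $h$ at $x\in\D$} if $g$ has a lift such that
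\begin{itemize}
\item[(a)] $g\le h$ on $\mathbb{R}$, and
\item[(b)] $x$ lies in the hyperbolic convex hull of the \emph{contact set} $\{g=h\}\subset S^1$.
\end{itemize}
Condition (b) means that every closed half-plane containing $x$ has a contact point on its ideal boundary. In particular, there are at least two contact points.

\begin{lemma}[Existence]\label{lem:support}
If $h$ is the boundary map of an earthquake, then $A_x$ supports $h$ at $x$ for every $x\in\D$.
\end{lemma}

\begin{proof}
Every point of $\D$ lies in the convex hull of the ideal boundary of its stratum. Let $Z$ be the ideal boundary of $S_x$. The map $f=A_x^{-1}h$ fixes $Z$ pointwise. Choose the lift of $A_x$ for which $f$ fixes the preimage of $Z$ in $\mathbb{R}$. Then (b) holds, and we must show that $f(t)\ge t$.

Suppose that $t$ is an ideal point of a stratum $S_y$. Then $f(t)=A_x^{-1}A_y(t)$ on $S^1$. By the definition of an earthquake, $t$ is either fixed or moved counterclockwise within an open arc disjoint from $Z$. In both cases $f(t)\ge t$. Such points $t$ are dense, because an arc contains an ideal point of $S_y$ whenever $y$ lies in its convex hull. So $f(t)\ge t$ for all $t$.
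\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
For $x$ outside a countable union of geodesics, at most one element of $\Mob$ supports $h$ at $x$.
\end{lemma}

\begin{proof}
Let $g_1\ne g_2$ support $h$ at $x$, with contact sets $Z_1$ and $Z_2$, and put $k=g_2^{-1}g_1$. Then $k(t)\ge t$ on $Z_1$ and $k(t)\le t$ on $Z_2$. For a lift of an elliptic or parabolic map, $k(t)-t$ has one strict sign away from at most one point of $S^1$. So $k$ is hyperbolic, and $Z_1$ and $Z_2$ lie in the two opposite closed arcs between its fixed points $p$ and $q$. By (b), $x$ lies on the geodesic from $p$ to $q$, and both $p$ and $q$ are contact points.

Thus $g_1(p)=g_2(p)=h(p)$, while $g_1'(p)\ne g_2'(p)$. Take a rational number $c$ strictly between these derivatives. Since $h\ge\max(g_1,g_2)$, the function $h(t)-ct$ has a strict local minimum at $p$. A function has only countably many strict local minima, each being its unique minimum on some interval with rational endpoints. So $p$, and likewise $q$, belongs to a countable set which depends only on $h$.
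\end{proof}

\subsection{Convergence of earthquake measures}

\begin{proposition}[Weak* continuity]\label{prop:continuity}
If orientation preserving homeomorphisms $h_n$ of $S^1$ converge uniformly to a homeomorphism $h$, then $\lambda_{h_n}\to\lambda_h$ weak*.
\end{proposition}

\begin{proof}
Choose lifts with $h_n\to h$ uniformly. Let $A_{n,x},\tau_n,\lambda_n$ and $A_x,\tau,\lambda$ belong to earthquakes with boundary maps $h_n$ and $h$. Let $\Omega$ be the complement in $\D$ of the following countably many geodesics: those given by Lemma \ref{lem:unique} for $h$, and the atoms of $\lambda$ and of all $\lambda_n$.

\medskip
\noindent{\bf Claim.} If $x\in\Omega$, then $g_n:=A_{n,x}$ converges to $A_x$.

\begin{proof}[Proof of the Claim]
By Lemma \ref{lem:support}, $g_n$ supports $h_n$ at $x$. Suppose that $(g_n)$ is not relatively compact in $\Mob$. Then a subsequence converges to a constant $s\in S^1$ at all points of $S^1$ but one. Take a closed half-plane containing $x$ whose ideal boundary $J$ misses $h^{-1}(s)$, and take contact points $p_n\in J$ of $g_n$ and $h_n$. We may assume that $p_n\to p\in J$. For $t>p$ and large $n$,
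$$
h_n(p_n)=g_n(p_n)\le g_n(t)\le h_n(t).
$$
So $s$ lies in the arc $[h(p),h(t)]$ for all $t$ slightly larger than $p$. Hence $s=h(p)$, contrary to the choice of $J$.

Thus $(g_n)$ is relatively compact. Conditions (a) and (b) pass to uniform limits, as is clear from the half-plane form of (b). So every subsequential limit of $(g_n)$ supports $h$ at $x$, and it equals $A_x$ by Lemmas \ref{lem:support} and \ref{lem:unique}.
\end{proof}

Let $x,y\in\Omega$ and $\epsilon>0$. All but countably many points of $[x,y]$ lie in $\Omega$, so $[x,y]$ has a partition of mesh less than $\epsilon$ by points $x_j\in\Omega$. Summing Lemma \ref{lem:length} over the pieces gives
$$
\lambda_n(x,y)\le\sum_j\tau_n(x_{j-1},x_j)\le\lambda_n(x,y)\cosh\epsilon ,
$$
and the same for $\lambda$ and $\tau$. Translation length is a continuous function of the trace, so by the Claim the middle sum tends to $\sum_j\tau(x_{j-1},x_j)$. As $\epsilon$ is arbitrary, $\lambda_n(x,y)\to\lambda(x,y)$. Lemma \ref{lem:crofton} finishes the proof.
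\end{proof}

\section{The universal Teichm\"uller space and bounded earthquakes}

\subsection{Quasisymmetric maps}\label{subsec:qs}
Let $X$ be the set of orientation preserving homeomorphisms of $S^1$ which fix $1$, $i$ and $-1$, with the uniform metric $\rho$. For $h\in X$ and $\gamma\in\Mob$, let $h^\gamma$ be the element of $X$ obtained from $h\circ\gamma$ by post-composing with a M\"obius map. This is a right action on $X$, and $\lambda_{h^\gamma}=\gamma^*\lambda_h$.

Let $K(h)$ be the infimum of the maximal dilatations of quasiconformal extensions of $h$ to $\D$. It is finite exactly when $h$ is quasisymmetric. The sets $X_K=\{h\in X:K(h)\le K\}$ are invariant under the action. We identify $T(\D)$ with their union. The Teichm\"uller metric is $d_T(h,h')=\frac12\log K(h'\circ h^{-1})$, so a subset of $T(\D)$ is bounded exactly when it lies in some $X_K$. Put
$$
r(h)=\frac{|h(1)-h(i)|\,|h(-1)-h(-i)|}{|h(i)-h(-1)|\,|h(-i)-h(1)|},
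\qquad
m(h)=\sup_{\gamma\in\Mob}r(h\circ\gamma).
$$
The number $r(h)$ is unchanged when $h$ is post-composed with a M\"obius map. We use two classical facts.

\begin{itemize}
\item[(Q1)] Each $X_K$ is compact for $\rho$, and $X_1=\{id\}$ (see \cite[II.5]{LV}).
\item[(Q2)] $K(h)\le m(h)^2$.
\end{itemize}
The second is the theorem of Beurling and Ahlfors \cite{BA}: an increasing homeomorphism of $\mathbb{R}$ for which all ratios $\frac{h(s+t)-h(s)}{h(s)-h(s-t)}$ lie in $[1/m,m]$ has an $m^2$-quasiconformal extension to the upper half-plane. In coordinates where $h$ fixes $\infty$, these ratios and their reciprocals are among the numbers $r(h\circ\gamma)$.

Define
$$
\rho^*(h,h')=\sup_{\gamma\in\Mob}\rho(h^\gamma,h'^{\gamma}).
$$

\begin{lemma}[Teichm\"uller metric by rescaling]\label{lem:teich}
For $h_n,h_n'\in T(\D)$, we have $d_T(h_n,h_n')\to0$ if and only if $\rho^*(h_n,h_n')\to0$.
\end{lemma}

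\begin{proof}
Put $f_n=h_n'\circ h_n^{-1}$. If $\beta\in\Mob$ agrees with $h_n\circ\gamma$ at $1,i,-1$, then $(h_n')^\gamma\circ(h_n^\gamma)^{-1}=f_n^\beta$. As $\gamma$ runs over $\Mob$, so does $\beta$. Hence
$$
\rho^*(h_n,h_n')=\sup_{\beta}\rho(f_n^\beta,id).
$$
If $K(f_n)\to1$, this tends to $0$, because by (Q1) the compact sets $X_K$ shrink to $\{id\}$ as $K\downarrow1$. Conversely, if it tends to $0$, then $m(f_n)\to1$, and $K(f_n)\to1$ by (Q2).
\end{proof}

\subsection{Bounded earthquakes}

\begin{proposition}[Quasisymmetry bound]\label{prop:bound}
Let $h$ be an orientation preserving homeomorphism of $S^1$ with $\|\lambda_h\|_{Th}\le M$. Then $m(h)\le16e^{16M}$.
\end{proposition}

\begin{proof}
By continuity, it is enough to bound $r(h\circ\gamma)$ when $\gamma(0)$ lies on no atom. Composing $h$ on both sides with M\"obius maps, we may assume that $\gamma=id$, that $0$ lies on no atom, and that $A_0=id$.

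Consider a quarter circle $[t,t+\pi/2]$. The half-plane with ideal boundary $[t,t+\pi/4]$ is at distance $R<2$ from $0$, since $\cosh R=1/\sin(\pi/8)$. Choose a point $x$ of this half-plane, on no atom, with $d(0,x)\le2$. Lemma \ref{lem:length} gives $d(0,A_x(0))\le2M\cosh2\le8M$, and hence $A_x'\ge e^{-8M}$ on the circle. By Lemma \ref{lem:support}, $A_x\le h$ with equality at some $p\in[t,t+\pi/4]$. Therefore
$$
h(t+\tfrac\pi2)-h(t)\ \ge\ h(t+\tfrac\pi2)-h(p)\ \ge\ A_x(t+\tfrac\pi2)-A_x(p)\ \ge\ \tfrac\pi4e^{-8M}.
$$
This applies to each of the four arcs between $1,i,-1,-i$. So the four chords appearing in $r(h)$ have lengths between $\frac12e^{-8M}$ and $2$, and $r(h)\le16e^{16M}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proof}

Fix $\nu$. For $h,h'\in X$ put
$$
F(h,h')=|\lambda_h-\lambda_{h'}|_\nu,
\qquad
F^*(h,h')=\|\lambda_h-\lambda_{h'}\|_\nu=\sup_{\gamma\in\Mob}F(h^\gamma,h'^{\gamma}).
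$$
By Proposition \ref{prop:continuity} and \eqref{eq:ascoli}, $F$ is continuous on $X\times X$ for the metric $\rho$.

\medskip
\noindent{\bf Bounded sets.}
The set $X_K$ is compact and invariant. So for $h\in X_K$,
$$
\|\lambda_h\|_\nu=F^*(h,id)\le\max_{f\in X_K}F(f,id)<\infty .
$$
Conversely, a bound on $\|\lambda_h\|_\nu$ gives a bound on $K(h)$, by Lemma \ref{lem:norms}, Proposition \ref{prop:bound} and (Q2). Together with Theorem \ref{thm:thurston} and Lemma \ref{lem:norms}, this shows that $\EM$ is a bijection from $T(\D)$ onto $ML_b(\D)$ under which bounded sets correspond.

By Lemma \ref{lem:teich}, it remains to show that $\rho^*$ and $F^*$ are uniformly equivalent on each $X_K$. Fix $K$ and $\epsilon>0$.

\medskip
\noindent{\bf Continuity of $\EM$.}
The function $F$ is continuous on the compact set $X_K\times X_K$ and vanishes on the diagonal. So there is $\delta>0$ such that $\rho<\delta$ implies $F\le\epsilon$ on this set. Applying this to all pairs $(h^\gamma,h'^{\gamma})$, we find that $\rho^*(h,h')<\delta$ implies $F^*(h,h')\le\epsilon$.

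\medskip
\noindent{\bf Continuity of $\EM^{-1}$.}
By Proposition \ref{prop:continuity}, $F^*$ is a supremum of continuous functions, one for each test function. Hence it is lower semicontinuous for $\rho$. It is positive off the diagonal, by Theorem \ref{thm:thurston}(2). So it has a lower bound $\delta>0$ on the compact subset $\{\rho\ge\epsilon\}$ of $X_K\times X_K$. If $F^*(h,h')<\delta$, then $F^*(h^\gamma,h'^{\gamma})=F^*(h,h')<\delta$ for every $\gamma$, and so $\rho(h^\gamma,h'^{\gamma})<\epsilon$ for every $\gamma$. That is, $\rho^*(h,h')\le\epsilon$.

\medskip
This proves Theorem \ref{thm:uniform}. Convergent sequences are bounded, so $\EM$ is a homeomorphism for each of the metrics $\|\lambda-\lambda'\|_\nu$. These metrics therefore all define the same topology on $ML_b(\D)$, which is then the Fr\'echet topology. This proves Theorem \ref{thm:main}. \qed

\end{document}
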